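\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\P{{\mathcal P}}
\def\Db{\mathbf{D}^b}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Cone{\operatorname{Cone}}
\def\coker{\operatorname{coker}}
\def\rk{\operatorname{rk}}
\def\RG{\mathrm{R}\Gamma}
\def\lto{\longrightarrow}

\title{Phantom categories in every birational class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth projective complex variety of dimension at least three acquires a universal phantom after a sequence of blow-ups of points and smooth rational curves lying over one given point. This follows from a realization theorem: the derived category of any finite-dimensional algebra of global dimension at most two is an admissible subcategory in the derived category of such a blow-up. In particular, all these algebras are realized on rational threefolds, and three is the least dimension with this property.
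\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to show that, from dimension three on, every birational class of varieties contains a phantom. A phantom is a nonzero admissible subcategory in the bounded derived category $\Db(X)$ of a smooth projective variety whose Grothendieck group and Hochschild homology vanish. The first examples were found by Gorchinskiy and Orlov on products of surfaces of general type \cite{GO}, and by B\"ohning, Graf von Bothmer, Katzarkov, and Sosna on Barlow surfaces \cite{BBKS}. Later Krah found a phantom on the blow-up of the plane in ten general points \cite{Kr}. Further rational surfaces with phantoms appear in \cite{K+, MXY}.

All these constructions use the global geometry of the variety. One may ask whether a phantom can also be created locally, by a birational modification at one point. The question is relevant to the search for birational invariants among semiorthogonal components \cite{Ku2}, where one needs to know which components can come from blow-ups. On surfaces the subcategories supported on exceptional curves are very restricted (see \cite{Pi} for one $(-1)$-curve and \cite{Kri} for general exceptional loci). In dimension at least four the answer is easily seen to be positive: one can place Krah's surface in an exceptional divisor and blow it up. In dimension three the only available centers are points and curves, and they carry no phantoms.

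We prove that the answer is positive in dimension three as well (Theorem \ref{main2}). Thus every abelian threefold, every Calabi--Yau threefold, and every threefold of general type has a blow-up with a universal phantom supported over a single point.

The reason is that the exceptional objects created by blowing up rational curves can be glued with almost complete freedom. We show that they generate the derived category of an \emph{arbitrary} finite-dimensional algebra of global dimension at most two (Theorem \ref{main}). Orlov proved that any algebra of finite global dimension can be realized on some smooth projective variety \cite{Or2, Or3}. His varieties are towers of projective bundles, and their dimension grows with the algebra. Belmans and Raedschelders observed that already small hereditary algebras cannot be realized on surfaces \cite{BR}. Theorem \ref{main} gives the optimal bound in global dimension two: a threefold always suffices, and its birational class may be prescribed.

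The proof has an algebraic and a geometric half. In Section \ref{sec:alg} we embed the given algebra into an algebra with three layers of vertices that is described by hyperplane arrangements. This uses the classical encoding of linear maps by their graphs (cf.\ \cite{GP}) and a linearization of relations in the style of Higman. In Sections \ref{sec:curves} and \ref{sec:coll} we realize the arrangements by the intersection points of two families of rational curves. The closest earlier construction is due to Kuznetsov \cite{Ku1}, who realized Bondal's quiver by blowing up two intersecting rational curves in $\PP^3$. His collection contains a line bundle. A general variety has no exceptional line bundles, so we use the structure sheaf of a specially built exceptional divisor instead.

Let us state the limits of these results. As an abstract category, the phantom we obtain is Krah's; what is new is where it occurs. The method requires blow-ups, so it does not decide whether a Fano threefold can contain a phantom. Nor does it settle the conjecture of \cite{LZZ} that a variety with a full exceptional collection is rationally connected.

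\section{Blow-ups, algebras, and phantoms}\label{sec:main}

We work over $\CC$. Varieties are connected, and all functors between derived categories are derived. For a finite-dimensional algebra $\Lambda$, we write $\Db(\Lambda)$ for the bounded derived category of finite-dimensional left modules. If $\Lambda$ has finite global dimension, then $\Db(\Lambda)$ is saturated. Hence the image of any fully faithful exact functor $\Db(\Lambda)\to\Db(X)$, with $X$ smooth and projective, is admissible \cite{BK}.

\begin{definition}[\cite{GO}]
A nonzero admissible subcategory $\P\subset\Db(X)$ is a {\sf phantom} if $K_0(\P)=0$ and $\mathrm{HH}_*(\P)=0$. It is a {\sf universal phantom} if $\P\boxtimes\Db(Y)\subset\Db(X\times Y)$ is a phantom for every smooth projective variety $Y$.
\end{definition}

\begin{definition}
Let $x$ be a closed point of a smooth projective variety $X$. A morphism $f\colon X'\to X$ is a {\sf tower over} $x$ if it is a composition of blow-ups whose centers are points or smooth rational curves mapped to $x$. We denote by $\K(f)\subset\Db(X')$ the full subcategory of objects $K$ that are supported on $f^{-1}(x)$ and satisfy $f_*K=0$.
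\end{definition}

The next two theorems are our main results.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension at least three and let $x\in X$. Let $\Lambda$ be a finite-dimensional algebra of global dimension at most two. Then there are a tower $f\colon X'\to X$ over $x$ and an admissible subcategory of $\Db(X')$ that is contained in $\K(f)$ and is equivalent to $\Db(\Lambda)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $X$ and $x$ be as in Theorem \ref{main} and let $r\geqslant 1$. Then there is a tower $f\colon X'\to X$ over $x$ such that $\K(f)$ contains $r$ mutually orthogonal universal phantoms. In particular, every birational class of dimension at least three contains a smooth projective variety with a universal phantom.
\end{theorem}

\begin{corollary}
For every finite-dimensional algebra $\Lambda$ of global dimension at most two, $\Db(\Lambda)$ is an admissible subcategory in the derived category of a smooth projective rational threefold. There is such an algebra for which $\Db(\Lambda)$ does not embed in the derived category of any smooth projective variety of smaller dimension.
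\end{corollary}
\begin{proof}
For the first claim take $X=\PP^3$. The second claim is the observation of \cite{BR}. On a surface, Riemann--Roch gives
$$
\chi(E,F)-\chi(F,E)=-K\cdot\bigl(\rk E\; c_1(F)-\rk F\; c_1(E)\bigr).
$$
So the antisymmetrized Euler form has rank at most two, and the same holds on a curve. For the path algebra of the disjoint union of two quivers $\bullet\to\bullet$ this rank is four.
\end{proof}

\begin{remark}{\rm
Theorem \ref{main} applies to all path algebras of acyclic quivers and to all acyclic quivers with three vertices and arbitrary relations. In particular, the derived category of $\PP^2$, and that of every noncommutative plane, lies in $\K(f)$ for a suitable birational morphism $f$ of threefolds.
}\end{remark}

The only fact about blow-ups that we need is the following.

\begin{lemma}\label{lem:blowup}
Let $\sigma\colon\widetilde Y\to Y$ be the blow-up of a smooth projective variety of dimension at least three along a disjoint union of smooth rational curves. Let $C$ be one of these curves, $p\colon E\to C$ its exceptional divisor, and $L$ a line bundle on $C$. Then the sheaf $e=\O_E(E)\otimes p^*L^{-1}$ is exceptional and $\sigma_*e=0$. Moreover, functorially in $K\in\Db(Y)$,
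$$
\RHom(\sigma^*K,e)=0,\qquad \RHom(e,\sigma^*K)\cong\RG(C,L\otimes K|_C)[-1].
$$
\end{lemma}
\begin{proof}
Everything except the last isomorphism is part of Orlov's blow-up formula \cite{Or1}. For the embedding $\iota\colon E\to\widetilde Y$ we have $\iota^!=\iota^*(-)\otimes\O_E(E)[-1]$. Therefore
$$
\RHom(e,\sigma^*K)\cong\RHom_E(p^*L^{-1},p^*(K|_C))[-1],
$$
and it remains to use $p_*\O_E=\O_C$.
\end{proof}

Theorem \ref{main} is proved in Section \ref{sec:coll}. In Section \ref{sec:ph} we deduce Theorem \ref{main2} from it.

\section{Algebras of global dimension two and arrangements}\label{sec:alg}

We regard left modules over a quiver algebra as representations of the quiver. The source and the target of an arrow or a relation are denoted by $s$ and $t$. Let $\Lambda=\CC Q/\mathfrak a$ be a finite-dimensional algebra of global dimension at most two, where $\mathfrak a$ is an admissible ideal. Let $\mathfrak r\subset\CC Q$ be the ideal generated by the arrows. Choose a set of relations $R\subset\mathfrak a$, each with a definite source and target, that maps to a basis of $\mathfrak a/(\mathfrak{ar}+\mathfrak{ra})$. By \cite{Bo}, for modules $M$ and $M'$ with dimension vectors $(m_v)$ and $(m'_v)$ one has
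\begin{equation}\label{eq:euler}
\chi(M,M')=\sum_{v\in Q_0}m_vm'_v-\sum_{\alpha\in Q_1}m_{s(\alpha)}m'_{t(\alpha)}+\sum_{\rho\in R}m_{s(\rho)}m'_{t(\rho)}.
\end{equation}
The quiver $Q$ may have oriented cycles, but it has no loops \cite{Ig}.

\begin{definition}\label{def:conf}
A {\sf configuration} $\lambda$ consists of finite sets $I$ and $J\neq\varnothing$, nonzero finite-dimensional vector spaces $N_i$ for $i\in I$, and functionals $\lambda_{ij}\in N_i^*$ for $i\in I$, $j\in J$, such that for every $i$:
\begin{itemize}
\item[(i)] the functionals $\lambda_{ij}$, $j\in J$, span $N_i^*$;
\item[(ii)] if $\dim N_i\geqslant 2$, then nonzero functionals $\lambda_{ij}$ and $\lambda_{ij'}$ with $j\ne j'$ are not proportional.
\end{itemize}
\end{definition}

Put $n_i=\dim N_i$ and $J_i=\{j\mid\lambda_{ij}\neq0\}$. Let $A(\lambda)$ be the algebra with vertices $a_i$ ($i\in I$), $b_j$ ($j\in J$), and $c$, with arrows
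$$
y_{ij}\colon a_i\to b_j\quad(j\in J_i),\qquad \iota_j\colon b_j\to c\quad (j\in J),
$$
and with relations
\begin{equation}\label{eq:rel}
\sum_{j\in J_i}\lambda_{ij}(\nu)\,\iota_j\,y_{ij}=0,\qquad \nu\in N_i .
\end{equation}
By (i), there are $n_i$ independent relations starting at $a_i$. The quiver has no paths of length three, so $A(\lambda)$ has global dimension at most two.

A module over $A(\lambda)$ is given by spaces $Y_i$, $W_j$, $V$, maps $\iota_j\colon W_j\to V$, and, for each $i$, a map from $Y_i$ to the kernel of
$$
d_i\colon\bigoplus_{j\in J_i}W_j\lto N_i^*\otimes V,\qquad (w_j)\longmapsto\sum_j\lambda_{ij}\otimes\iota_j(w_j).
$$
We call $(V,W_j,\iota_j)$ the {\sf star} of the module. The maps $d_i$ depend only on the star.

\begin{proposition}\label{prop:alg}
For every nonzero finite-dimensional algebra $\Lambda$ of global dimension at most two there are a configuration $\lambda$ and a fully faithful exact functor $\Db(\Lambda)\to\Db(A(\lambda))$.
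\end{proposition}

Up to Morita equivalence we may assume that $\Lambda=\CC Q/\mathfrak a$ as above. Put $\Theta=Q_0\sqcup Q_1$, and put $s(v)=v$ for $v\in Q_0$. With a representation $M$ of $Q$ we associate the space $V(M)=\bigoplus_vM_v$ and its subspaces $W_\theta(M)$, $\theta\in\Theta$:
$$
W_v(M)=M_v,\qquad W_\alpha(M)=\{m+\alpha m\mid m\in M_{s(\alpha)}\}.
$$
First we express one relation in terms of these subspaces.

\begin{lemma}\label{lem:relation}
For each $\rho\in R$ there is a finite-dimensional space $K$, spanned by subspaces $K_\theta$, $\theta\in\Theta$, of dimension at least two, with the following property. For every representation $M$ of $Q$, the natural map
\begin{equation}\label{eq:d}
\bigoplus_{\theta\in\Theta}K_\theta\otimes W_\theta(M)\lto K\otimes V(M)
\end{equation}
has the same kernel and cokernel, up to isomorphism, as $\rho\colon M_{s(\rho)}\to M_{t(\rho)}$.
\end{lemma}
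\begin{proof}
Write $\rho=\sum_pc_p\,p$, where $c_p\ne0$ and $p=\alpha_{p,\ell(p)}\cdots\alpha_{p,1}$ are distinct paths. Fix one of these paths $p_0$. Let $K$ have a basis $\{f_{p,k}\}$, where $1\leqslant k\leqslant\ell(p)$. For an arrow $\alpha$, let $K_\alpha$ be spanned by the vectors $f_{p,k}$ with $\alpha_{p,k}=\alpha$. These subspaces span $K$. For a vertex $v$, let $K_v$ be the common kernel of the functionals
$$
\begin{array}{ll}
f^*_{p,k}-f^*_{p,k+1}&\text{for all $(p,k)$ with $k<\ell(p)$ and $t(\alpha_{p,k})=v$},\\[2pt]
f^*_{p,1}-f^*_{p_0,1}&\text{for all $p\neq p_0$, if $v=s(\rho)$},\\[2pt]
\sum_pc_pf^*_{p,\ell(p)}&\text{if $v=t(\rho)$}.
\end{array}
$$
Since $Q$ has no loops, these functionals are linearly independent for each $v$.

The map \eqref{eq:d} is injective on $\bigoplus_vK_v\otimes M_v$. After dividing both sides by this subspace, it becomes the map that sends a collection of vectors $m_{p,k}\in M_{s(\alpha_{p,k})}$ to the collection
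$$
\alpha_{p,k}m_{p,k}-m_{p,k+1},\qquad m_{p,1}-m_{p_0,1},\qquad \sum_pc_p\,\alpha_{p,\ell(p)}m_{p,\ell(p)} .
$$
The first two groups of expressions, together with $m_{p_0,1}$, form a system of coordinates on the source. When these two groups vanish, the last expression equals $\rho(m_{p_0,1})$. This gives the required kernel and cokernel.

It remains to increase the dimensions of the $K_\theta$. For $\theta_0\in\Theta$, consider the system $K'=\CC$ in which $K'_\theta=\CC$ for $\theta\in\{\theta_0\}\cup(Q_0\setminus\{s(\theta_0)\})$ and $K'_\theta=0$ otherwise. For this system \eqref{eq:d} is an isomorphism, because $W_{\theta_0}(M)$ is complementary to $\bigoplus_{v\ne s(\theta_0)}M_v$. Add to $K$ two copies of $K'$ for every $\theta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Let $L\geqslant 1$ be an upper bound for the dimensions of the spaces $K_\theta$ from Lemma \ref{lem:relation}, for all $\rho$ and $\theta$. Put $J=\Theta\times\{1,\dots,L\}$, and put $s(j)=s(\theta)$ for $j=(\theta,l)$. We call the indices $(v,1)$, $v\in Q_0$, {\sf basic}. The set $I$ has elements of three kinds. To each $i\in I$ we also attach two vertices $s_i,t_i\in Q_0$.

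\begin{itemize}
\item[(a)] Pairs $i=(j,v)$, where $j=(\theta,l)$ is not basic, $v\ne s(j)$ is a vertex, and $\theta$ is not an arrow with target $v$. Here $s_i=s(j)$, $t_i=v$, and
$$J_i=\{j\}\cup\{(v',1)\mid v'\neq v\}.$$
\item[(b)] Pairs $i=(j,t(\alpha))$, where $j=(\alpha,l)$, $\alpha\in Q_1$, and $l>1$. Here $s_i=s(\alpha)$, $t_i=t(\alpha)$, and
$$J_i=\{j,(\alpha,1)\}\cup\{(v',1)\mid v'\ne s(\alpha),t(\alpha)\}.$$
\item[(c)] Relations $i=\rho\in R$. Here $s_i=s(\rho)$ and $t_i=t(\rho)$.
\end{itemize}

In cases (a) and (b) put $N_i=\CC$, with $\lambda_{ij}=1$ for $j\in J_i$ and $\lambda_{ij}=0$ otherwise. In case (c) let $N_i^*$ be the space $K$ from Lemma \ref{lem:relation}. Choose bases of all the $K_\theta$ so that no two of the chosen vectors are proportional. This is possible because $\dim K_\theta\geqslant2$. Let $\lambda_{i,(\theta,l)}$ be the $l$-th basis vector of $K_\theta$, or zero if $l>\dim K_\theta$. We obtain a configuration $\lambda$.

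Call a star {\sf regular} if $\bigoplus_vW_{(v,1)}\to V$ is an isomorphism and, for every $j$, the resulting projection $W_j\to V\to W_{(s(j),1)}$ is an isomorphism. For a regular star put $M_v=W_{(v,1)}$. Then each non-basic $W_j$ is the graph of a collection of maps $\xi_{j,v}\colon M_{s(j)}\to M_v$, where $v\neq s(j)$. For $i$ of kind (a) or (b), the kernel and the cokernel of $d_i$ are isomorphic to those of the map
\begin{equation}\label{eq:xi}
\xi_{j,v}\colon M_{s_i}\to M_{t_i}\qquad\text{or}\qquad \xi_{(\alpha,l),t(\alpha)}-\xi_{(\alpha,1),t(\alpha)}\colon M_{s_i}\to M_{t_i},
\end{equation}
respectively.

For a representation $M$ of $Q$, let $\Psi(M)$ be the regular star with $V=V(M)$ and $W_{(\theta,l)}=W_\theta(M)$. The functor $\Psi$ is exact. It is fully faithful, since a linear map that preserves the summands $M_v$ and the graphs of the arrows is a morphism of representations. A regular star has the form $\Psi(M)$ if and only if all the maps \eqref{eq:xi} vanish.

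Now let $M$ be a $\Lambda$-module. Let $\Phi(M)$ be the $A(\lambda)$-module with star $\Psi(M)$ and with $Y_i=\ker d_i$. By \eqref{eq:xi} and Lemma \ref{lem:relation}, for all $i\in I$ we have
\begin{equation}\label{eq:dims}
\dim\ker d_i=m_{s_i},\qquad\dim\coker d_i=m_{t_i}.
\end{equation}
The functor $\Phi$ is left exact, and by \eqref{eq:dims} it is exact. It is fully faithful because $\Psi$ is.

We claim that the essential image of $\Phi$ is closed under extensions. Let $(Y_i,W_j,V)$ be an extension of $\Phi(M'')$ by $\Phi(M')$. Its star is regular. Each map $Y_i\to\ker d_i$ is injective, and $\dim Y_i=\dim M_{s_i}$, where $M_v=W_{(v,1)}$. Hence the kernel of each map \eqref{eq:xi} is the whole space $M_{s_i}$. So the star equals $\Psi(M)$ for a representation $M$ of $Q$, which is an extension of $M''$ by $M'$. The same count for $i$ of kind (c) shows that every $\rho\in R$ vanishes on $M$, and that $Y_i=\ker d_i$ for all $i$. A power of $\mathfrak r$ annihilates $M$, and $\mathfrak a\subset(R)+\mathfrak r^k$ for every $k$. Thus $M$ is a $\Lambda$-module and our extension is $\Phi(M)$.

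Next we compare the Euler forms. Formula \eqref{eq:euler}, applied to $A(\lambda)$, expresses $\chi(\Phi M,\Phi M')$ as the sum of
$$
\dim V\dim V'+\sum_{j}\dim W_j\,(\dim W'_j-\dim V')
=\sum_vm_vm'_v-\sum_{j\ \text{non-basic}}\ \sum_{v\neq s(j)}m_{s(j)}m'_v
$$
and
$$
\sum_i\dim Y_i\,\Bigl(\dim Y'_i-\sum_{j\in J_i}\dim W'_j+n_i\dim V'\Bigr)=\sum_im_{s_i}m'_{t_i}.
$$
The last equality follows from \eqref{eq:dims}. The indices of kinds (a) and (b) cancel all terms of the double sum except those with $(j,v)=((\alpha,1),t(\alpha))$. What remains is the right hand side of \eqref{eq:euler}. Therefore $\chi(\Phi M,\Phi M')=\chi(M,M')$.

Finally, let $P$ be a projective $\Lambda$-module. We have $\Hom(\Phi P,\Phi M)=\Hom(P,M)$. Since the image of $\Phi$ is closed under extensions, $\Ext^1(\Phi P,\Phi M)=0$. The equality of Euler forms now forces $\Ext^2(\Phi P,\Phi M)=0$, and there are no higher $\Ext$-groups. Projective modules generate $\Db(\Lambda)$, so $\Phi$ is fully faithful on derived categories.
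\end{proof}

\section{Rational curves over a point}\label{sec:curves}

In this section we realize an arbitrary configuration by rational curves. The spaces $N_i$ appear as first cohomology groups of line bundles, and the hyperplanes $\ker\lambda_{ij}$ are determined by intersection points.

\begin{proposition}\label{prop:curves}
Let $X$ and $x$ be as in Theorem \ref{main} and let $\lambda$ be a configuration. Then there are a tower $Y\to X$ over $x$, an effective divisor $D\subset Y$ and smooth rational curves $C_i,\Gamma_j\subset Y$ $(i\in I,\ j\in J)$, all mapped to $x$, and line bundles $L_i$ on $C_i$ with isomorphisms $H^1(C_i,L_i)\cong N_i$, such that the following is true:
\begin{itemize}
\item[(i)] $H^\bullet(\O_D)=\CC$ and $H^\bullet(\O_D(D))=0$;
\item[(ii)] the curves $C_i$ are pairwise disjoint, the curves $\Gamma_j$ are pairwise disjoint, and each scheme $Z_{ij}=C_i\cap\Gamma_j$ is finite and reduced;
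\item[(iii)] the line bundles $\O(-D)|_{\Gamma_j}$ and $L_i\otimes\O(-D)|_{C_i}$ have degree $-1$;
\item[(iv)] $H^0(L_i(Z_{ij}))=0$, and the kernel of the surjection $N_i=H^1(L_i)\to H^1(L_i(Z_{ij}))$ equals $\ker\lambda_{ij}$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: an exceptional divisor with many transversal curves.}
Put $n=\dim X$. Blow up $x$, and then blow up a point on the exceptional divisor. We get two smooth divisors $\Pi_1$ and $\Pi_2$ that meet transversally. The first is the blow-up of $\PP^{n-1}$ at a point and the second is $\PP^{n-1}$. Now blow up a point $x'\in\Pi_1\cap\Pi_2$, and let $\Pi\cong\PP^{n-1}$ be the new exceptional divisor. The tangent spaces to $\Pi_1$ and $\Pi_2$ at $x'$ define two distinct hyperplanes $H_1,H_2\subset\Pi$.

For every point $q\in H_1\cup H_2$ there is an irreducible rational curve $T_q$ over $x$ that meets $\Pi$ only at $q$, and does so transversally. Indeed, $x'$ has a neighborhood in $\Pi_k$ isomorphic to an affine space. For $q\in H_k$, take the line in this affine space that passes through $x'$ in the direction $q$, and let $T_q$ be the strict transform of its closure.

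Choose a plane in $\Pi$ that meets $H_1$ and $H_2$ in two distinct lines. Choose affine coordinates $(u,w)$ on this plane in which the two lines are $u=0$ and $w=0$.

\smallskip
\emph{Step 2: the sets $Z_{ij}$.}
Identify $N_i^*$ with the space of polynomials in $u$ of degree less than $n_i$. The group $\mathrm{GL}(N_i^*)$ is transitive on nonzero vectors and on pairs of independent vectors. So by Definition \ref{def:conf}(ii) a general choice of identifications has the following properties. Every nonzero $\lambda_{ij}$ has $n_i-1$ distinct nonzero roots, and the sets of roots are disjoint for different pairs $(i,j)$. Let $Z_{ij}\subset\CC^*$ be this set of roots. If $\lambda_{ij}=0$, let $Z_{ij}\subset\CC^*$ be a set of $n_i$ points, chosen so that all the sets $Z_{ij}$ remain pairwise disjoint. In both cases
\begin{equation}\label{eq:roots}
\{\varphi\in\CC[u]\mid\deg\varphi<n_i,\ \varphi|_{Z_{ij}}=0\}=\CC\cdot\lambda_{ij}.
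\end{equation}

\smallskip
\emph{Step 3: the curves.}
Put $g_i(u)=u^{n_i}+\gamma_i$ with general constants $\gamma_i$. Then for $z\in Z_{ij}$ we have $g_i(z)\neq0$ and $g_i(z)\ne g_{i'}(z)$ for $i'\neq i$. Let $C_i$ be the closure of the graph $w=g_i(u)$. It is a rational plane curve of degree $n_i$. We identify $Z_{ij}$ with a subset of $C_i$ by means of the coordinate $u$.

Fix a large integer $d$. Let $h_j(u)$ be a general polynomial of degree $d$ such that $h_j=g_i$ on $Z_{ij}$ for all $i$. Let $\Gamma_j$ be the closure of the graph $w=h_j(u)$, a rational plane curve of degree $d$. The derivative of $h_j$ at any given point, and its value at any given point outside $\bigcup_iZ_{ij}$, are unconstrained. Hence $C_i$ and $\Gamma_j$ meet transversally along $Z_{ij}$, and no other one of our curves passes through these points.

The prescribed values of $h_j$ are nonzero. So, by Bertini's theorem, $h_j$ has $d$ distinct roots, and they avoid any given finite set. Therefore $\Gamma_j$ meets the affine curve $uw=0$ in $d+1$ distinct points, which lie on no $C_i$ and on no other $\Gamma_{j'}$. For every $j$ and each of these $d+1$ points $q$, we take the curve $T_q$ from Step 1 and call it a {\sf tail} of $\Gamma_j$.

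Consider the union of all the curves $C_i$, $\Gamma_j$, and all the tails. Resolve by blow-ups of points all singularities of this union other than the points of the sets $Z_{ij}$ and the points $q$. We keep the same names for the strict transforms. They are now smooth rational curves. Their only intersections are the reduced schemes $Z_{ij}=C_i\cap\Gamma_j$ and the reduced points $q=T_q\cap\Gamma_j$.

Let $D_0$ be the total transform of $\Pi$. Since $\O_\Pi(\Pi)\cong\O_{\PP^{n-1}}(-1)$, the projection formula gives
$$
H^\bullet(\O_{D_0})=\CC,\qquad H^\bullet(\O_{D_0}(D_0))=0,
$$
$$
D_0\cdot C_i=-n_i,\qquad D_0\cdot\Gamma_j=-d,\qquad D_0\cdot T_q=1 .
$$

\smallskip
\emph{Step 4: the divisor.}
Let $Y$ be the blow-up along all the tails, and let $F$ be its exceptional divisor. We again write $D_0$ for the pull-back of $D_0$, and $C_i,\Gamma_j$ for the strict transforms. Then (ii) holds. Put $D=D_0+F$. Since $F\cdot\Gamma_j=d+1$ and $F\cap C_i=\varnothing$, we get
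\begin{equation}\label{eq:degrees}
D\cdot\Gamma_j=1,\qquad D\cdot C_i=-n_i .
\end{equation}
Consider the exact sequences
$$
0\to\O_F(-D_0)\to\O_D\to\O_{D_0}\to0,
$$
$$
0\to\O_{D_0}(D_0)\to\O_D(D)\to\O_F(D)\to0 .
$$
Each component of $F$ is a $\PP^{n-2}$-bundle over a tail. The sheaf $\O_F(-D_0)$ is the pull-back of $\O_{\PP^1}(-1)$ from the tail. The sheaf $\O_F(D)$ restricts to $\O(-1)$ on the fibers. So both sheaves are acyclic, and (i) follows.

Finally, put $L_i=\omega_{C_i}(-(n_i-1)\infty)$, where $\infty\in C_i\cong\PP^1$ is the pole of $u$. This bundle has degree $-n_i-1$, so (iii) follows from \eqref{eq:degrees}. By Serre duality, $H^1(L_i)$ is dual to the space of polynomials of degree less than $n_i$, that is, $H^1(L_i)\cong N_i$. Since $|Z_{ij}|\leqslant n_i$, the bundle $L_i(Z_{ij})$ has negative degree and no sections. The surjection $H^1(L_i)\to H^1(L_i(Z_{ij}))$ is dual to the inclusion of the subspace \eqref{eq:roots}. This proves (iv).
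\end{proof}

\section{An exceptional collection and the proof of Theorem \ref{main}}\label{sec:coll}

We keep the notation of Proposition \ref{prop:curves}. Let $Y'\to Y$ be the blow-up along the curves $\Gamma_j$, with exceptional divisors $E_j$. We denote the pull-back of $D$ and the strict transforms of the $C_i$ by the same letters. By Proposition \ref{prop:curves}(ii), the curves $C_i\subset Y'$ are disjoint, and $E_j$ cuts out the divisor $Z_{ij}$ on $C_i$. Let $\tau\colon X'\to Y'$ be the blow-up along the curves $C_i$. The composition $f\colon X'\to X$ is a tower over $x$.

\begin{proposition}\label{prop:coll}
The category $\K(f)$ contains a strong exceptional collection whose quiver with relations is that of $A(\lambda)$.
\end{proposition}
\begin{proof}
First we work on $Y'$. Put
$$
G=\O_D=\Cone\bigl(\O(-D)\to\O\bigr),\qquad B_j=\Cone\bigl(\O(-D)\to\O(E_j)\bigr),
$$
and $e_j=\O_{E_j}(E_j)$. The inclusion $\O\to\O(E_j)$ gives an exact triangle
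\begin{equation}\label{eq:tri}
G\lto B_j\lto e_j\lto G[1].
\end{equation}
The object $G$ is exceptional by Proposition \ref{prop:curves}(i). By Lemma \ref{lem:blowup}, the objects $e_j$ are exceptional and $\RHom(G,e_j)=0$. The $e_j$ have disjoint supports, so they are mutually orthogonal. The same lemma and Proposition \ref{prop:curves}(iii) give $\RHom(e_j,\O(-D))=0$. Hence
$$
\RHom(e_j,G)\cong\RHom(e_j,\O)\cong\CC[-1].
$$
The last map in \eqref{eq:tri} corresponds to the nonsplit extension $0\to\O\to\O(E_j)\to e_j\to0$, so it generates this space. It now follows from \eqref{eq:tri} that
$$
\RHom(B_j,G)=0,\qquad\RHom(G,B_j)=\CC,\qquad \RHom(B_j,B_{j'})\cong\RHom(e_j,e_{j'}).
$$
Thus the $B_j$ are mutually orthogonal exceptional objects.

Next we mutate $G$ through all the $B_j$. Define $G'$ by the triangle
\begin{equation}\label{eq:tri2}
G\lto\bigoplus_{j\in J}B_j\lto G'\lto G[1].
\end{equation}
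The previous formulas imply that
$$
\RHom(G',B_j)=0,\qquad\RHom(G',G')=\CC,\qquad\RHom(B_j,G')=\CC.
$$
The last space is generated by the component $\iota_j\colon B_j\to G'$ of the second map in \eqref{eq:tri2}.

Now we pass to $X'$. Let $A_i\in\Db(X')$ be the sheaf of Lemma \ref{lem:blowup} attached to the curve $C_i$ and the line bundle $L_i$, shifted by $[-2]$. The $A_i$ are mutually orthogonal exceptional objects. For $K\in\Db(Y')$ we have $\RHom(\tau^*K,A_i)=0$ and
$$
\RHom(A_i,\tau^*K)\cong F_i(K),\qquad\text{where}\quad F_i(K)=\RG(C_i,L_i\otimes K|_{C_i})[1].
$$
By Proposition \ref{prop:curves}(iii), $F_i(\O(-D))=0$. Therefore $F_i$ sends the morphism $G\to B_j$ to
$$
\RG(C_i,L_i)[1]\lto\RG(C_i,L_i(Z_{ij}))[1].
$$
By Proposition \ref{prop:curves}(iv), both sides are concentrated in degree zero. For $j\in J_i$ this map is identified with $\lambda_{ij}\colon N_i\to\CC$; let $y_{ij}\colon A_i\to\tau^*B_j$ be the morphism that corresponds to $1\in\CC$. For $j\notin J_i$ we have $F_i(B_j)=0$.

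Apply $F_i$ to \eqref{eq:tri2}. The map $(\lambda_{ij})_j\colon N_i\to\CC^{J_i}$ is injective by Definition \ref{def:conf}(i). So $F_i(G')$ is its cokernel, placed in degree zero. In other words, $\Hom(A_i,\tau^*G')$ is spanned by the compositions $\iota_j\,y_{ij}$, subject exactly to the relations \eqref{eq:rel}. Thus
$$
\bigl(\{A_i\}_{i\in I},\ \{\tau^*B_j\}_{j\in J},\ \tau^*G'\bigr)
$$
is a strong exceptional collection with the required quiver and relations. All its objects are supported on $f^{-1}(x)$.

It remains to tensor the collection with the pull-back of $\O(D)$. The twists of $A_i$ and $\tau^*e_j$ have zero direct image already on $Y$, by Lemma \ref{lem:blowup} and the projection formula. The direct image on $X$ of $G(D)=\O_D(D)$ is supported at $x$ and has no hypercohomology by Proposition \ref{prop:curves}(i), so it vanishes. By \eqref{eq:tri} and \eqref{eq:tri2}, the twisted collection lies in $\K(f)$.
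\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Lambda\ne0$. Apply Proposition \ref{prop:alg} to $\Lambda^{\mathrm{op}}$, and then apply Propositions \ref{prop:curves} and \ref{prop:coll} to the resulting configuration $\lambda$. Let $\E\subset\K(f)$ be the subcategory generated by the strong exceptional collection, and let $\mathsf T$ be the direct sum of its objects. By \cite{Bon}, the functor $\RHom(-,\mathsf T)$ is an anti-equivalence between $\E$ and $\Db(A(\lambda))$. Duality of vector spaces is an anti-equivalence between $\Db(\Lambda)$ and $\Db(\Lambda^{\mathrm{op}})$. We obtain a fully faithful exact functor
$$
\Db(\Lambda)\cong\Db(\Lambda^{\mathrm{op}})^{\mathrm{op}}\lto\Db(A(\lambda))^{\mathrm{op}}\cong\E\subset\K(f).
$$
Its image is admissible, as recalled in Section \ref{sec:main}.
\end{proof}

\section{Universal phantoms and the proof of Theorem \ref{main2}}\label{sec:ph}

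We use the following result.

\begin{theorem}[{\cite[Th.~1.1]{Kr}}]\label{th:krah}
Let $S$ be the blow-up of $\PP^2$ in ten general points. Then $\Db(S)$ contains an exceptional collection of thirteen line bundles that is not full.
\end{theorem}

To apply Theorem \ref{main} we need an algebra of global dimension two. We get one by removing a single line bundle from $\Db(S)$.

\begin{lemma}\label{lem:perp}
Let $\pi\colon S\to\PP^2$ be the blow-up of finitely many distinct points and let $\mathcal L$ be a line bundle on $S$. Then the left orthogonal ${}^{\perp}\mathcal L\subset\Db(S)$ is equivalent to $\Db(\Lambda)$ for a finite-dimensional algebra $\Lambda$ of global dimension at most two.
\end{lemma}
\begin{proof}
Let $\ell_k$ be the exceptional curves and put $e_k=\O_{\ell_k}(\ell_k)$. Beilinson's collection and the blow-up formula give a full exceptional collection
$$
\bigl(\{e_k\},\ \pi^*\O(-1),\ \pi^*\Omega^1(1),\ \O_S\bigr).
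$$
As in Lemma \ref{lem:blowup}, for a vector bundle $\mathcal V$ on $\PP^2$ the complex $\RHom(e_k[-1],\pi^*\mathcal V)$ is the fiber of $\mathcal V$ at the $k$-th point. Hence the left mutation of $\pi^*\O(-1)$ through all the $e_k$ is the line bundle $\mathcal L_0=\pi^*\O(-1)\otimes\O(\sum_k\ell_k)$. Tensoring with a line bundle identifies ${}^\perp\mathcal L$ with
$$
{}^\perp\mathcal L_0=\bigl\langle\{e_k[-1]\},\ \pi^*\Omega^1(1),\ \O_S\bigr\rangle.
$$
This exceptional collection is strong. Since the $e_k$ are mutually orthogonal, its quiver has no paths of length three. So its endomorphism algebra has global dimension at most two.
\end{proof}

The next lemma is standard (cf.\ \cite{Kr}). We write $KM(\A)$ for the $K$-motive of an admissible subcategory $\A$, as defined in \cite[\S4]{GO}.

\begin{lemma}\label{lem:univ}
Let $Y$ be a smooth projective variety and let $\E\subset\Db(Y)$ be generated by an exceptional collection. Let $\P\subset\E$ be a nonzero admissible subcategory with $K_0(\P)=0$. Then $KM(\P)=0$ and $\P$ is a universal phantom.
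\end{lemma}
\begin{proof}
The $K$-motive is additive in semiorthogonal decompositions, and the $K$-motive of an exceptional object is the unit motive $\mathbf 1$. So $KM(\P)$ is a direct summand of $KM(\E)\cong\mathbf 1^{\oplus m}$. It is cut out by an idempotent integer matrix whose image is $K_0(\P)=0$. Thus $KM(\P)=0$, and we conclude by \cite[Prop.~4.4]{GO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{th:krah} there is a semiorthogonal decomposition
$$
\Db(S)=\langle\mathcal L_1,\dots,\mathcal L_{13},\P_0\rangle
$$
with $\P_0\neq0$. The group $K_0(S)$ is free of rank $13$, so $K_0(\P_0)=0$. By Lemma \ref{lem:perp}, $\P_0$ is an admissible subcategory of ${}^\perp\mathcal L_1\cong\Db(\Lambda_0)$, where $\Lambda_0$ has global dimension at most two.

Apply Theorem \ref{main} to the product of $r$ copies of $\Lambda_0$. We get a tower $f\colon X'\to X$ and $r$ mutually orthogonal admissible subcategories of $\Db(X')$ that lie in $\K(f)$ and are equivalent to $\P_0$. By the proof of Theorem \ref{main}, they are contained in a subcategory generated by an exceptional collection. By Lemma \ref{lem:univ}, they are universal phantoms.
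\end{proof}

It follows that every variety of dimension at least three has a nontrivial categorical modification at a point that leaves its $K$-motive unchanged.

\begin{corollary}
Let $X$ and $x$ be as in Theorem \ref{main}. Then there are a tower $f\colon X'\to X$ over $x$ and an admissible subcategory $\A$ with
$$
f^*\Db(X)\subsetneq\A\subset\Db(X')
$$
such that $f^*$ induces an isomorphism $KM(X)\cong KM(\A)$. In particular, $f^*\colon\Db(X)\to\A$ induces isomorphisms on all $K$-groups and on Hochschild homology.
\end{corollary}
\begin{proof}
Let $\P\subset\K(f)$ be a phantom from Theorem \ref{main2}. Since $f_*\P=0$, the pair $(\P,f^*\Db(X))$ is semiorthogonal. Put $\A=\langle\P,f^*\Db(X)\rangle$ and use $KM(\P)=0$.
\end{proof}

\begin{remark}{\rm
A nonzero admissible subcategory on a point or on a curve has nonzero Grothendieck group (see \cite{Ok} for positive genus). So no nonzero semiorthogonal component of $\P$ embeds into the derived category of a variety of dimension at most one. Thus, in every birational class of threefolds, blow-ups along points and rational curves create a component that cannot be decomposed into pieces coming from points and curves.
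}\end{remark}

\end{document}
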